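# Homogeneous Finsler metrics of positive flag curvature on unit tangent bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct homogeneous Finsler metrics of positive flag curvature on the unit tangent bundles of all spheres $S^m$ and all complex projective spaces $\mathbb{CP}^m$ with $m\ge3$. None of these manifolds has a homogeneous Riemannian metric of positive curvature, so the Finsler and Riemannian classifications differ. As a consequence, every dimension at least four contains a closed simply connected Finsler manifold of positive flag curvature that is not homotopy equivalent to a rank one symmetric space. The metrics come from Shen's navigation construction, with a wind that is almost, but not exactly, Killing.

## 1. Introduction

The simply connected homogeneous Riemannian manifolds of positive curvature are the compact rank one symmetric spaces (CROSSes) and certain spaces of dimensions 6, 7, 12, 13 and 24 [Wa, BB, WZ]. The corresponding classification for positive flag curvature is Problem 1.1 of [XDHH] and the main problem of the survey [DX]. Its basic open question is whether anything new occurs:

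> Does every homogeneous space with an invariant Finsler metric of positive flag curvature have an invariant Riemannian metric of positive curvature?

### Previous results

- The answer is yes in even dimensions (Xu–Deng–Huang–Hu [XDHH]).
- It is yes for reversible metrics in odd dimensions, apart from five undecided spaces (Xu–Deng [XD1], Xu–Ziller [XZ]).
- Xu and Deng [XD2] excluded many spaces without assuming reversibility. On $SO(n)/SO(n-2)$, which they did not exclude, they found metrics with $K\ge0$ for which every tangent plane has some flagpole with $K>0$.

Without homogeneity, preprints from 2026 give positively curved Riemannian metrics on $S^2\times S^2$ [BH], on $S^2\times S^3$ and $S^3\times S^3$ [GFL1, GFL2], on circle bundles over $S^2\times S^2$ [O], and on exotic spheres in infinitely many dimensions [GG]. To my knowledge, every previously known closed simply connected example of dimension above 24, Riemannian or Finsler, is homeomorphic to a CROSS.

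### New results

All Finsler metrics below are smooth and strongly convex away from the zero section.

**Theorem.** For every $n\ge4$, the spaces
$$T^1S^{n-1}=SO(n)/SO(n-2),\qquad T^1\mathbb{CP}^{n-1}=U(n)/\big(U(1)I_2\times U(n-2)\big)$$
carry invariant Finsler metrics of positive flag curvature. These can be chosen arbitrarily $C^\infty$-close to the normal homogeneous metric.

The first family includes $S^2\times S^3$ and $S^6\times S^7$.

**Corollary.**

1. The answer to the question is no. None of these spaces is even homotopy equivalent to a homogeneous Riemannian manifold of positive curvature.
2. In every dimension $\ge4$ there is a closed simply connected Finsler manifold of positive flag curvature that is not homotopy equivalent to a CROSS.
3. $S^2\times S^2$ has a Finsler metric of positive flag curvature with an effective isometric $SO(3)$-action.
4. For every prime $n\ge5$, the group $\mathbb Z_n\times\mathbb Z_n$ is the fundamental group of a closed Finsler manifold of positive flag curvature.

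Part 3 is impossible for Riemannian metrics, even with only circle symmetry [HK]. Riemannian examples as in part 4 are known for the primes 2 and 3 [Sha, GS].

The metrics in the Theorem are non-reversible, as they must be by [XD1, XZ]. We do not complete the classification of the non-reversible case.

### The idea

Shen [Sh] deforms a metric $F_0$ by a vector field $sW$ through the navigation equation
$$F_0\big(y/F(y)-sW\big)=1.$$
He applies this to rotation fields and obtains new metrics with the same curvature. In general, navigation by a Killing field preserves flag curvature [HM, FM]. By itself it therefore cannot remove a flat flag. It does, however, move the flat flags around.

We take $W$ to be Killing for a nonnegatively curved metric, and break this symmetry by a perturbation of size $\varepsilon$. On the formerly flat flags two terms appear. One is a nonnegative O'Neill term of order $\varepsilon^2$. The other has order $\varepsilon s^2$ and comes from the wind carrying the flag through the perturbation. We find a perturbation for which the second term is positive wherever the first vanishes.

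A positive second-order term from a perturbation that rotates along circle fibres also appears in [GFL1]. The wind term is what allows our metrics to be homogeneous.

## 2. The metrics

We treat the two cases together, with $n\ge4$.

| $\mathbb F$ | $G$ | $H$ | $S$ |
|---|---|---|---|
| $\mathbb R$ | $SO(n)$ | $\{I_2\}\times SO(n-2)$ | $SO(2)$ |
| $\mathbb C$ | $U(n)$ | $U(1)I_2\times U(n-2)$ | $SU(2)$ |

The group $S$ sits in the upper left $2\times2$ block and commutes with $H$. Every nonzero element of its Lie algebra $\mathfrak s$ is an invertible $2\times2$ matrix.

Identify $\mathfrak g^*$ with $\mathfrak g$ using $\langle \xi,\eta\rangle=-\frac12\operatorname{tr}(\xi\eta)$. Subscripts denote orthogonal projections. We have $\mathfrak m:=\mathfrak h^\perp=\mathfrak s\oplus\mathfrak p$, where
$$\mathfrak p=\left\{\begin{pmatrix}0&-X^*\\X&0\end{pmatrix}:X\in\mathbb F^{(n-2)\times2}\right\}.$$
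If $\xi,p\in\mathfrak m$ have lower left blocks $X,Y$, then the lower left and lower right blocks of $[\xi,p]$ are
$$Xp_{\mathfrak s}-Y\xi_{\mathfrak s}\qquad\text{and}\qquad YX^*-XY^*.\tag{1}$$

For $\xi\in\mathfrak g$, let $x_1,x_2$ be the columns of its lower left block. Put
$$w(\xi)=|x_1|^2-|x_2|^2+2i\operatorname{Re}(x_1^*x_2),\qquad W=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\in\mathfrak s.$$
The function $w$ is $\operatorname{Ad}_H$-invariant, and
$$|w(\xi)|\le|\xi|^2,\qquad w(\operatorname{Ad}_{\exp(-tW)}\xi)=e^{-2it}w(\xi).\tag{2}$$

With $\delta=1/100$, define real functions on $\mathbb C$ by
$$\Psi(a+ib)=a-\frac{a^2}2+\frac{a^4}4+\delta^3\sin^4(b/\delta),\qquad \Phi(z)=\Psi\big(e^{-i|z|^2}z\big).$$
Set $f(\xi)=|\xi|\,\Phi\big(w(\xi)/|\xi|^2\big)$ and
$$\boxed{N(\xi)=\sqrt{|\xi|^2+\tau|\xi_{\mathfrak s}|^2}+\varepsilon f(\xi)+s\langle W,\xi\rangle.}\tag{3}$$

For small $\tau,\varepsilon,s\ge0$, this is an $\operatorname{Ad}_H$-invariant Minkowski norm on $\mathfrak g$. We regard it as a norm on covectors. It defines a left-invariant Finsler metric on $G$, and its restriction to $\mathfrak m$ defines a $G$-invariant Finsler metric $F$ on $G/H$.

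Adding $s\langle W,\cdot\rangle$ to a dual norm translates the unit ball by $sW$. So $F$ is exactly Shen's navigation metric with wind $sW$, applied to the metric given by the first two terms of (3).

We will prove the Theorem in the following form.

> There is $\Lambda>0$ such that, for each sufficiently small $\tau>0$, the metric $F$ with $\varepsilon=\Lambda s^2$ has positive flag curvature for all sufficiently small $s>0$.

## 3. An exact curvature formula

We use two standard facts.

**(J)** [BCS] Along a unit speed geodesic, the normal Jacobi fields are the solutions of $D^2\eta+R\eta=0$. The covariant derivative $D$ is compatible with the fundamental tensor $(\cdot,\cdot)$ at the velocity. The flag curvature in a normal direction $v$ is $(Rv,v)/(v,v)$. The Jacobi fields determine $D$ and $R$, since a linear differential equation with leading coefficient $I$ is determined by its solutions.

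**(Q)** [AD] The quotient by a free isometric action of a compact group has a Finsler metric, whose dual norm is the restriction of the original one to covectors annihilating the orbits. Its geodesics are the projections of the geodesics whose covectors annihilate the orbits. Positive flag curvature passes to the quotient.

In this section $N$ is any $\operatorname{Ad}_H$-invariant Minkowski norm on $\mathfrak g$. By Hamilton's equations, the unit speed geodesics of $G$ are the solutions of
$$g^{-1}\dot g=\nabla N(\operatorname{Ad}_{g^{-1}}\xi),\tag{4}$$
where the momentum $\xi$ is constant. Since $\nabla N$ is homogeneous of degree zero, we may normalize $|\xi|=1$.

Let $\mathcal F$ be the compact manifold of $\langle\cdot,\cdot\rangle$-orthonormal pairs $(\xi,p)$ in $\mathfrak m$. Given such a pair, solve (4) with $g(0)=1$ and put
$$P(t)=\operatorname{Hess}\big(N\circ\operatorname{Ad}_{g(t)^{-1}}\big)(\xi).$$
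This operator annihilates $\xi$. We regard it as a positive definite operator on the fixed space $\xi^\perp\subset\mathfrak g$.

Let $K(\xi,p)$ be the curvature of the flag of $G/H$ whose pole is the projection of $\nabla N(\xi)$ and whose transverse edge is the projection of $P(0)p$.

**Lemma 1.** Every flag at the base point arises in this way. Evaluate at $t=0$ and put
$$u=P^{-1}\dot Pp,\qquad \omega=u+[\xi,Pp].$$
Then
$$\langle Pp,p\rangle K(\xi,p)=\tfrac12\langle\ddot Pp,p\rangle-\langle Pu,u\rangle+\tfrac14\langle P\omega,\omega\rangle+\tfrac34\max_{0\ne h\in\mathfrak h}\frac{\langle\omega,h\rangle^2}{\langle P^{-1}h,h\rangle}.\tag{5}$$

*Proof.* Write $M=P^{-1}$ and $A=\operatorname{ad}_\xi|_{\xi^\perp}$. The operator $A$ is constant and skew-symmetric.

*Curvature of $G$.* Trivialize $TG$ by right translations. The normal space of the geodesic is then $\xi^\perp$. The fundamental tensor is inverse to the Hessian of $N^2/2$, which is $N\operatorname{Hess}N+\nabla N\otimes\nabla N$. On the normal space it therefore equals
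$$(\cdot,\cdot):=\langle M\,\cdot,\cdot\rangle,$$
up to the constant factor $1/N(\xi)$, which does not affect (J).

Vary the geodesic with a parameter $\lambda$. Put $\eta=(\partial_\lambda g)g^{-1}$ and $\nu=\partial_\lambda\xi\in\xi^\perp$. The identity $\dot\eta=\operatorname{Ad}_g\partial_\lambda(g^{-1}\dot g)$ and equation (4) give, for normal Jacobi fields,
$$M\dot\eta=\nu+A\eta.\tag{6}$$
The Jacobi equation is thus $\ddot\eta+2\Gamma\dot\eta=0$, with $\Gamma=\frac12P(\dot M-A)$. By (J),
$$D=\frac d{dt}+\Gamma,\qquad R=-\dot\Gamma-\Gamma^2.$$
Differentiating $2M\Gamma=\dot M-A$ now gives
$$MR=-\tfrac12\ddot M+\tfrac14(\dot M+A)P(\dot M-A).$$
For $v=Pp$ at $t=0$, we have
$$(\dot M-A)v=-\omega,\qquad \langle\ddot Mv,v\rangle=-\langle\ddot Pp,p\rangle+2\langle Pu,u\rangle.$$
Hence $(Rv,v)$ is the sum of the first three terms on the right of (5).

*Passing to $G/H$.* We follow the derivation of Wilking's transversal Jacobi equation [Wi]. The vertical space $\mathcal V$ consists of the vectors $\eta_h=\operatorname{Ad}_gh$ with $h\in\mathfrak h$. Let $\mathcal H$ be its $(\cdot,\cdot)$-orthogonal complement in $\xi^\perp$.

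The dual fundamental tensor of $G/H$ is a restriction of that of $G$. So projection identifies $\mathcal H$ isometrically with the normal space of the projected geodesic. At $t=0$ we have $\mathcal H=P(\mathfrak m\cap\xi^\perp)$. Together with the Legendre transform of $N|_{\mathfrak m}$, this proves the first assertion.

Each $\eta_h$ solves (6) with $\nu=0$. By (Q), a normal Jacobi field of $G/H$ lifts to a solution $\eta$ of (6) coming from a variation with $\operatorname{Ad}_{g^{-1}}\xi\in\mathfrak m$. Differentiating this constraint gives $\langle M\dot\eta,\eta_h\rangle=0$. Consequently
$$(D\eta,\eta_h)=\tfrac12\langle(\dot M-A)\eta,\eta_h\rangle=(\eta,D\eta_h).\tag{7}$$

Define $B:\mathcal V\to\mathcal H$ by $B\eta_h=(D\eta_h)^{\mathcal H}$. For a horizontal field $E$, put $\bar DE=(DE)^{\mathcal H}$, so that $DE=\bar DE-B^*E$.

Write $\eta=E+\eta_{h(t)}$ with $E$ horizontal. At any chosen time we may assume $h=0$, by subtracting a vertical Jacobi field. At that time (7) gives $(D\eta)^{\mathcal V}=B^*E$, and hence $\eta_{\dot h}=2B^*E$. The horizontal part of the Jacobi equation becomes
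$$0=\bar D^2E-BB^*E+2B\eta_{\dot h}+(RE)^{\mathcal H}=\bar D^2E+3BB^*E+(RE)^{\mathcal H}.$$
By (J), the curvature form of the quotient is $(Rv,v)+3(B^*v,B^*v)$. Finally, at $t=0$,
$$(B^*v,\eta_h)=\tfrac12\langle(\dot M-A)v,h\rangle=-\tfrac12\langle\omega,h\rangle.$$
This gives the last term of (5). ∎

## 4. Navigation by an almost Killing wind

Return to the norm (3). Define
$$Lf=\frac d{dt}\Big|_{t=0}f\circ\operatorname{Ad}_{\exp(-tW)}.$$
The following functions on $\mathcal F$ do not depend on the parameters:
$$c=[\xi,p],\qquad \beta=[\xi,\operatorname{Hess}f(\xi)p],\qquad q=\langle\operatorname{Hess}(L^2f)(\xi)p,p\rangle.$$

**Lemma 2.** Suppose $0\le\varepsilon\le s$ and that $\kappa=s+\tau$ is small. Put $d=|c|+|\xi_{\mathfrak s}|+|p_{\mathfrak s}|+\varepsilon$. Then
$$\langle Pp,p\rangle K(\xi,p)=\tfrac14|c|^2+\tfrac34|(c+2\varepsilon\beta)_{\mathfrak h}|^2+\tfrac12\varepsilon s^2q+O(\kappa d^2).\tag{8}$$
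The implied constant is independent of $\xi,p,\tau,\varepsilon,s$.

*Proof.* Write $N=|\cdot|+s\langle W,\cdot\rangle+\varepsilon f+\tau f_0$, where
$$f_0(\xi)=\frac{|\xi_{\mathfrak s}|^2}{|\xi|+\sqrt{|\xi|^2+\tau|\xi_{\mathfrak s}|^2}}.$$
This function is $\operatorname{Ad}_S$-invariant. It is $|\xi_{\mathfrak s}|^2$ times a function whose derivatives near the unit sphere are bounded uniformly in $\tau$. Hence
$$\nabla f_0(\xi)=O(d),\qquad \operatorname{Hess}f_0(\xi)p=O(d).$$
Moreover, $q_0(\xi,p):=\langle\operatorname{Hess}f_0(\xi)p,p\rangle$ is a quadratic form in $(\xi_{\mathfrak s},p_{\mathfrak s})$ with smooth coefficients. Its first derivatives are therefore $O(d)$.

*Removing the fast motion.* Write $g(t)=\exp(t\xi)k(t)$ and $\xi(t)=\operatorname{Ad}_{k(t)^{-1}}\xi$. Then (4) becomes
$$k^{-1}\dot k=sW+r,\qquad r=\varepsilon\nabla f(\xi(t))+\tau\nabla f_0(\xi(t)).$$
All estimates below are at $t=0$. There $r$ is both $O(d)$ and $O(\kappa)$, and $\dot\xi=[\xi,sW+r]$. Invariance of $f_0$ gives
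$$\operatorname{Hess}f_0(\xi)[\xi,W]=[\nabla f_0(\xi),W]=O(d).$$
It follows that $\dot r=O(\varepsilon\kappa+\tau d)=O(\kappa d)$.

The linear term of $N$ has zero Hessian, so
$$P(t)=I+e^{tA}\big(\varepsilon T(t)+\tau T_0(t)\big)e^{-tA},$$
where $T$ and $T_0$ are the Hessians at $\xi$ of $f\circ\operatorname{Ad}_{k^{-1}}$ and $f_0\circ\operatorname{Ad}_{k^{-1}}$.

*Derivatives of $T$ and $T_0$.* Since $T$ is a smooth function of $k$, the estimates for $r$ and $\dot r$ give
$$\dot T=O(\kappa),\qquad \ddot T=s^2\operatorname{Hess}(L^2f)(\xi)+O(\kappa d).$$
In $T_0$, invariance lets us replace $k$ by $k_1=k\exp(-tsW)$. Its velocity $k_1^{-1}\dot k_1=\operatorname{Ad}_{\exp(tsW)}r$ is $O(d)$, and so is the derivative of this velocity. Also
$$\langle T_0p,p\rangle=q_0(\operatorname{Ad}_{k_1^{-1}}\xi,\operatorname{Ad}_{k_1^{-1}}p).$$
Hence
$$\dot T_0=O(d),\qquad \langle\ddot T_0p,p\rangle=O(d^2).$$

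*Substitution.* For any symmetric family $Q(t)$, put $\widehat Q=e^{tA}Qe^{-tA}$. Since $Ap=c$, at $t=0$ we have
$$\widehat Q'p=AQp-Qc+\dot Qp,$$
$$\langle\widehat Q''p,p\rangle=-2\langle AQp,c\rangle+2\langle Qc,c\rangle-4\langle\dot Qp,c\rangle+\langle\ddot Qp,p\rangle.$$
Apply this to $T$ and $T_0$, using $ATp=\beta$ and $T_0p=O(d)$. We obtain $P=I+O(\kappa)$ and
$$u=\varepsilon\beta+O(\kappa d),\qquad \omega=c+2\varepsilon\beta+O(\kappa d),$$
$$\tfrac12\langle\ddot Pp,p\rangle=-\varepsilon\langle\beta,c\rangle+\tfrac12\varepsilon s^2q+O(\kappa d^2).$$
Insert these in (5). The identity
$$-\varepsilon\langle\beta,c\rangle-\varepsilon^2|\beta|^2+\tfrac14|c+2\varepsilon\beta|^2=\tfrac14|c|^2$$
then gives (8). ∎

For left-invariant Riemannian metrics, a cancellation of this kind on commuting pairs appears in [HT].

## 5. The flat flags

Let $\mathcal Z\subset\mathcal F$ be the compact set of commuting orthonormal pairs in $\mathfrak p$.

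The space $G/SH$ is a Grassmannian of 2-planes (oriented in the real case), which is a symmetric space of rank two. Its maximal abelian subspaces are conjugate. So every pair in $\mathcal Z$ has lower left blocks
$$X=(\cos\theta\,e_1,\ \sin\theta\,e_2)\,\ell,\qquad Y=(-\sin\theta\,e_1,\ \cos\theta\,e_2)\,\ell,\tag{9}$$
where $\theta\in\mathbb R$, $\ell\in S$, and $e_1,e_2\in\mathbb F^{n-2}$ are orthonormal.

**Lemma 3.**

(a) There are a compact neighbourhood $\mathcal U$ of $\mathcal Z$ in $\mathcal F$ and a constant $C$ such that $|\xi_{\mathfrak s}|+|p_{\mathfrak s}|\le C|c|$ on $\mathcal U$.

(b) If $\tau>0$ and $\varepsilon=s=0$, then $K>0$ on $\mathcal F\setminus\mathcal Z$.

*Proof.* (a) For $X,Y$ as in (9), consider the linear map $(a_1,a_2)\mapsto Xa_2-Ya_1$ on $\mathfrak s\oplus\mathfrak s$. If the image is zero, then each of the matrices
$$\ell(\cos\theta\,a_2+\sin\theta\,a_1),\qquad \ell(\sin\theta\,a_2-\cos\theta\,a_1)$$
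has a zero row. Nonzero elements of $\mathfrak s$ are invertible, so both matrices vanish and $a_1=a_2=0$. By compactness, the map is uniformly injective for $(X,Y)$ near the pairs (9). Now apply (1).

(b) This is Wallach's argument [Wa]. The metric is Riemannian. It is induced by the submersion $(g,a)\mapsto gaH$ from $G\times S$ with the bi-invariant metric $\langle\cdot,\cdot\rangle\oplus\tau^{-1}\langle\cdot,\cdot\rangle$. The horizontal lift of our flag is spanned by $(\xi,\tau\xi_{\mathfrak s})$ and $(p,\tau p_{\mathfrak s})$.

By O'Neill's formula $K\ge0$, and $K=0$ forces $[\xi,p]=[\xi_{\mathfrak s},p_{\mathfrak s}]=0$. Since $\mathfrak s$ has rank one, we can then rotate the pair within its plane to arrange $p_{\mathfrak s}=0$. Equation (1) gives $Y\xi_{\mathfrak s}=0$ with $Y\ne0$. Hence $\xi_{\mathfrak s}=0$, and the pair lies in $\mathcal Z$. ∎

The next lemma is the only place where the particular function $\Phi$ is used.

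**Lemma 4.** If $(\xi,p)\in\mathcal Z$ and $\beta_{\mathfrak h}=0$, then $q>0$.

*Proof.* **Step 1: reduction to the disc.** For $h\in\mathfrak h$, differentiate the identity $\langle\nabla f(\xi),[h,\xi]\rangle=0$ in the direction $p$. This gives
$$\beta_{\mathfrak h}=[\nabla f(\xi),p]_{\mathfrak h}.$$

On the closed unit disc,
$$\Psi_a=1-a+a^3\ge\tfrac12,\qquad |\Psi_b|\le4\delta|b|.\tag{10}$$
The map $z\mapsto e^{-i|z|^2}z$ is a diffeomorphism preserving the disc, so $\nabla\Phi\ne0$ there. Write $\nabla\Phi(w(\xi))=z_1+iz_2$ and
$$Z=\begin{pmatrix}z_1&z_2\\z_2&-z_1\end{pmatrix}\ne0.$$
Up to adding a multiple of $\xi$, the gradient $\nabla f(\xi)$ is the element of $\mathfrak p$ with lower left block $2XZ$.

By (1), the hypothesis $\beta_{\mathfrak h}=0$ implies $YZX^*-XZY^*=0$. Using (9),
$$0=e_1^*(YZX^*-XZY^*)e_2=-(\ell Z\ell^*)_{12}.$$
The traceless Hermitian matrix $\ell Z\ell^*$ is therefore a nonzero real multiple of $J=\operatorname{diag}(1,-1)$. In particular $\ell^*J\ell$ is real, so for some $\varphi$,
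$$\ell^*J\ell=\begin{pmatrix}\cos\varphi&\sin\varphi\\\sin\varphi&-\cos\varphi\end{pmatrix},\qquad \nabla\Phi(w(\xi))\in\mathbb Re^{i\varphi}.$$

Varying $\theta$ in (9) traces the great circle through $\xi$ with tangent $p$. Along it $X^*X=\frac12(I+\cos2\theta\,\ell^*J\ell)$, and so
$$w=\rho e^{i\varphi},\qquad \rho=\cos2\theta\in[-1,1].$$

**Step 2: locating the point.** Put $\sigma=\varphi-\rho^2$. At $w(\xi)$, the derivative of $\Phi$ in the direction $ie^{i\varphi}$ vanishes. This says
$$-\Psi_a\sin\sigma+\Psi_b\cos\sigma=0\quad\text{at }\rho e^{i\sigma},$$
also when $\rho=0$. By (10), $\frac12|\sin\sigma|\le4\delta|\sin\sigma|$, so $\sin\sigma=0$.

Shifting the parameter of the great circle by $\pi/2$ replaces $(\rho,\varphi)$ by $(-\rho,\varphi+\pi)$. We may thus assume $\sigma=0$ at our point.

**Step 3: computing $q$.** Let $U(\rho,\sigma)=\partial_\sigma^2\big(\Psi(\rho e^{i\sigma})\big)$. By (2), along the great circle,
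$$L^2f=4\,U(\rho,\varphi-\rho^2).$$
The function $L^2f$ is homogeneous of degree one, so $q=(\partial_\theta^2+1)L^2f$. On functions of $\rho=\cos2\theta$,
$$\partial_\theta^2=4(1-\rho^2)\partial_\rho^2-4\rho\,\partial_\rho.$$
Since $U$ is even in $\sigma$, at $\sigma=0$ we get
$$\frac q4=4(1-\rho^2)\big(U_{\rho\rho}+4\rho^2U_{\sigma\sigma}\big)-4\rho U_\rho+U.$$
Taylor expansion in $\sigma$ gives
$$U(\rho,0)=-\rho\Psi_a=-\rho+\rho^2-\rho^4,$$
$$U_{\sigma\sigma}(\rho,0)=\rho\Psi_a+3\rho^2\Psi_{aa}+\frac{24\rho^4}\delta=\rho-4\rho^2+2410\rho^4.$$
Therefore
$$\frac q4=8+3\rho+\rho^2(1-\rho^2)\big(-63+16\rho-64\rho^2+38560\rho^4\big).$$

We have $8+3\rho\ge5$. If $\rho^2\ge1/20$, the last factor is at least $-79+(1928-64)/20>0$. If $\rho^2\le1/20$, it is at least $-83$, so $q/4\ge5-83/20>0$. ∎

## 6. Proof of the Theorem

We choose the parameters in the order $\Lambda,\tau,s$.

By Lemma 3(a), the points of $\mathcal U$ with $c=0$ are exactly those of $\mathcal Z$. By Lemma 4, $q$ is positive on the zero set of $|c|^2+|\beta_{\mathfrak h}|^2$ in $\mathcal U$. Compactness gives constants $\Lambda,\mu>0$ such that
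$$\tfrac14\big(|c|^2+|\beta_{\mathfrak h}|^2\big)+\frac q{2\Lambda}\ge\mu\quad\text{on }\mathcal U.\tag{11}$$

Set $\varepsilon=\Lambda s^2$ with $0<s\le1/\Lambda$, so that $\varepsilon\le s$. On $\mathcal U$, Lemma 3(a) gives $d^2=O(|c|^2+\varepsilon^2)$. Also,
$$4\varepsilon^2|\beta_{\mathfrak h}|^2\le2|(c+2\varepsilon\beta)_{\mathfrak h}|^2+2|c|^2.$$
Hence (8) and (11) give, on $\mathcal U$,
$$\begin{aligned}
\langle Pp,p\rangle K
&\ge\tfrac18|c|^2+\tfrac14\varepsilon^2|\beta_{\mathfrak h}|^2+\frac{\varepsilon^2q}{2\Lambda}-C_1\kappa\big(|c|^2+\varepsilon^2\big)\\
&\ge\big(\tfrac18-\tfrac14\varepsilon^2-C_1\kappa\big)|c|^2+(\mu-C_1\kappa)\varepsilon^2,
\end{aligned}$$
where $C_1$ does not depend on $s$ or $\tau$. Thus there is $\kappa_0>0$ such that $K>0$ on $\mathcal U$ whenever $s>0$ and $s+\tau<\kappa_0$.

Fix $0<\tau<\kappa_0$. The closure of $\mathcal F\setminus\mathcal U$ is compact and disjoint from $\mathcal Z$. By Lemma 3(b), $K>0$ there when $s=0$. By continuity, this persists for small $s>0$.

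For such $s$, every flag at the base point has positive curvature. By homogeneity, so does every flag. As $\tau,s\to0$, the metric converges smoothly to the normal homogeneous metric. ∎

## 7. Proof of the Corollary

The manifold $V_n=T^1S^{n-1}$ consists of the orthonormal pairs in $\mathbb R^n$. It has dimension $2n-3$ and is $(n-3)$-connected. The group $\pi_{n-2}(V_n)$ is $\mathbb Z$ for even $n$ and $\mathbb Z_2$ for odd $n$.

The manifold $T^1\mathbb{CP}^{n-1}$ consists of the orthonormal pairs in $\mathbb C^n$ modulo a common phase. It is simply connected, has dimension $4n-5\ge11$, and has $b_2=1$.

**Part 1.** By [BB, WZ], a simply connected odd-dimensional homogeneous Riemannian manifold of positive curvature is one of the following:

- a sphere;
- an Aloff–Wallach space, of dimension 7 with $b_2=1$;
- the Berger space $B^7$, with $\pi_3=\mathbb Z_{10}$;
- the Berger space $B^{13}$, with $b_2=1$.

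The invariants above distinguish our spaces from all of these.

**Parts 2 and 3.** The manifolds $V_n$ cover the odd dimensions $\ge5$.

For even dimensions, write $\mathbb R^n$ as $\mathbb C^j$ or $\mathbb C^j\oplus\mathbb R$, and let $S^1\subset SO(n)$ act by scalars on $\mathbb C^j$. A nontrivial element fixes at most a line, so the action on $V_n$ is free. By (Q), the simply connected manifold $Q_n=V_n/S^1$, of dimension $2n-4$, has positive flag curvature.

For $n\ge5$, we have $\pi_2(Q_n)=\mathbb Z$ and $\pi_{n-2}(Q_n)\ne0$. The only CROSS of that dimension with $\pi_2\ne0$ is $\mathbb{CP}^{n-2}$, and its $\pi_{n-2}$ vanishes.

For $n=4$, identify $\mathbb R^4$ with the quaternions, with $S^1$ acting on the left. The map $(x,y)\mapsto(S^1x,\bar xy)$ identifies $Q_4$ with $S^2\times S^2$, which has $b_2=2$. Right multiplication by unit quaternions descends to an effective isometric action of $SO(3)$.

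**Part 4.** Let $n\ge5$ be prime and $\zeta=e^{2\pi i/n}$. The matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$ and the cyclic permutation matrix generate a subgroup $\mathbb Z_n\times\mathbb Z_n$ of $PU(n)$. It acts isometrically on $T^1\mathbb{CP}^{n-1}$.

Let $\gamma\in U(n)$ represent a nontrivial element. Conjugation by one of the two generators multiplies $\gamma$ by a primitive $n$-th root of unity. So $\gamma$ has $n$ distinct eigenvalues. A fixed point in $T^1\mathbb{CP}^{n-1}$ would require an eigenspace of dimension at least two. The action is therefore free, and the quotient has the required fundamental group. ∎
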